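\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lip}{\mathop{\mathbf{Lip}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Sharp Criterion for the Coupling\\ of Well Posed Differential Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colombo, Garavello and Tandy proved that two parametrized processes on metric spaces can be coupled if they are quasi-contractive, Lipschitz in time and Lipschitz in the parameter. We determine how far these hypotheses can be relaxed. The Lipschitz continuity in time can be replaced by continuity. Quasi-contractivity cannot be replaced by a Lipschitz bound $L$, for any $L>1$: both uniqueness and existence may fail. When the three hypotheses are measured by moduli, an explicit Osgood integral decides whether the coupling theorem holds. This criterion is always necessary. It is sufficient under a Young type condition, which is automatic if the original hypothesis on the parameter is kept.

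\medskip\noindent\textbf{MSC 2020:} 34G20; 34A12; 47H20; 47J35.
\end{abstract}

\section{Introduction}

Evolution models are often assembled from two equations, the unknown of each being a coefficient of the other. One would like to prove that such a system is well posed using only the solution operators of the two equations with frozen coefficients.

Colombo, Garavello and Tandy~\cite[Theorem~2.6]{CGT} achieved this in complete metric spaces under three hypotheses. Over a time step $\tau$, each solution operator must
\begin{itemize}
\item have Lipschitz constant at most $e^{C_u\tau}$, that is, be \emph{quasi-contractive};
\item move points by at most $C_t\tau$;
\item depend on the parameter with Lipschitz constant at most $C_w\tau$.
\end{itemize}
The first condition is stronger than Lipschitz well posedness. The second one already excludes linear transport with general $\mathbf{L^1}$ data. It is natural to ask whether either is needed.

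We show that the second hypothesis is not needed (Theorem~\ref{thm:lip}), while the first cannot be weakened to a Lipschitz bound, even for semigroups in the plane (Corollary~\ref{cor:semi}). These are the two ends of one result. Replace $e^{C_u\tau}-1$, $C_t\tau$ and $C_w\tau$ by moduli $\lambda(\tau)$, $\sigma(\tau)$ and $\kappa(\tau)$. If the two processes share these moduli, the threshold for the coupling theorem is
\[
\int_0 \frac{\tau}{\lambda(\tau)+\kappa(\tau)}\;\frac{\mathrm{d}\sigma(\tau)}{\sigma(\tau)}=+\infty\,.
\]
Thus, regularity in time can compensate for a lack of contractivity, by an exactly known amount. Theorem~\ref{thm:main} allows different moduli for the two processes, and then the dependences on the parameters enter through their geometric mean. Necessity holds for all moduli. Sufficiency uses a side condition~\textbf{(Y)}, which is automatic when $\kappa$ is linear and follows from the criterion for moduli built from powers and logarithms. For oscillating moduli that meet the criterion but violate~\textbf{(Y)} we have no characterization, and we show that the criterion alone is then not enough.

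\medskip

Mutational equations~\cite{Aubin,FL,Lorenz} are the closest alternative framework. Their transitions are quasi-contractive and Lipschitz in time, possibly with respect to an auxiliary distance. The theorem of Colombo and Guerra~\cite{CG}, on which~\cite{CGT} rests, requires uniformly Lipschitz Euler polygonals. Brault and Lejay allow Lipschitz constants larger than $1$ and select measurable flows in finite dimension~\cite{BL1}; for uniqueness they use a Lipschitz flow or uniformly Lipschitz polygonals~\cite{BL2}. Coupled evolutions under dissipativity and convexity assumptions are treated in~\cite{CHS}. The processes constructed in Theorem~\ref{thm:main} need not be Lipschitz, and no compactness or convexity is used.

Several of our tools are borrowed. Condition~\textbf{(S)} is a metric form of Kato's stability~\cite{Kato}, and passing from piecewise constant to continuous parameters is in the spirit of~\cite{Aubin}. Inequality~\eqref{eq:tele} is a discrete form of the error formula~\cite[Theorem~2.9]{Bressan}. The induction in Lemma~\ref{lem:discrete} follows Davie~\cite{Davie}. Non uniqueness through resonant oscillations appears in~\cite{Davie} and, with a sharp Osgood criterion for a reflected equation, in~\cite{Gassiat}. Turning it into non existence in a sequence space is an idea of Dieudonn\'e~\cite{Dieu}.

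\medskip

Section~\ref{sec:abs} states the results. Section~\ref{sec:cauchy} gives two classes of equations to which they apply. The counterexamples are built in Section~\ref{sec:spec}, and Section~\ref{sec:tech} contains the remaining proofs.

\section{Definitions and Abstract Results}
\label{sec:abs}

Fix $T>0$ and complete metric spaces $X_1,X_2$. All distances are denoted by $d$, and $X=X_1\times X_2$ carries the sum distance. Throughout, $i\in\{1,2\}$ and $j=3-i$.

\begin{definition}[\cite{CG}]
A \emph{global process} with domains $\D_t$ is a family of maps $P(t,s)\colon\D_s\to\D_t$, for $0\le s\le t\le T$, such that $P(s,s)$ is the identity and $P(t,s)\circ P(s,s')=P(t,s')$.
\end{definition}

\begin{definition}
A \emph{pair} consists, for $i=1,2$, of closed sets $\D^i_t\subseteq X_i$ and of global processes $P_i^y$, $y\in X_j$, with domains $\D_t^i$ and continuous orbits $t\mapsto P_i^y(t,s)u$. We set $\D_t=\D^1_t\times\D^2_t$ and
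\[
F(t,s)(x_1,x_2)=\left(P_1^{x_2}(t,s)x_1,\;P_2^{x_1}(t,s)x_2\right).
\]
\end{definition}

Closedness is no restriction, since under the estimates below the processes extend to the closures of their domains. The hypotheses of~\cite[Theorem~2.6]{CGT} read
\begin{align}
d\left(P_i^y(t,s)u,P_i^y(t,s)\bar u\right)&\le e^{C_u(t-s)}\,d(u,\bar u)\,,\label{eq:Cu}\\
d\left(P_i^y(t,s)u,u\right)&\le C_t\,(t-s)\,,\label{eq:Ct}\\
d\left(P_i^y(t,s)u,P_i^{\bar y}(t,s)u\right)&\le C_w\,(t-s)\,d(y,\bar y)\,.\label{eq:Cw}
\end{align}
Its conclusion is that a unique Lipschitz global process is uniformly tangent to $F$. We use this tangency to define solutions.

\begin{definition}
\label{def:sol}
A \emph{solution} on $[t_o,t_*]$ is a continuous curve $x$ with $x(t)\in\D_t$ and
\[
\lim_{\tau\to0+}\;\sup_{0<t-s\le\tau}\frac{d\left(x(t),F(t,s)x(s)\right)}{t-s}=0\,.
\]
The coupling is \emph{well posed} if, for all $t_o<t_*\le T$ and $x_o\in\D_{t_o}$, exactly one solution on $[t_o,t_*]$ has $x(t_o)=x_o$. In this case $P(t,t_o)x_o=x(t)$ is a global process.

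The \emph{Euler polygonal} with nodes $t_o=t_0<\dots<t_n=T$ is the curve defined by $x(t_o)=x_o$ and $x(t)=F(t,t_k)x(t_k)$ for $t\in[t_k,t_{k+1}]$.
\end{definition}

Our first result removes~\eqref{eq:Ct} and weakens~\eqref{eq:Cu}.

\begin{theorem}
\label{thm:lip}
Let a pair satisfy~\eqref{eq:Cw} and, for some $L\ge1$ and $C_u\ge0$,
\begin{description}
\item[(S)] $\Lip\left(P_i^{y_n}(t_n,t_{n-1})\circ\dots\circ P_i^{y_1}(t_1,t_0)\right)\le L\,e^{C_u(t_n-t_0)}$ for all $n$, all $t_0\le\dots\le t_n$ and all $y_1,\dots,y_n\in X_j$.
\end{description}
Then the coupling is well posed, the Euler polygonals converge uniformly to the solution as their mesh vanishes, and $\Lip P(t,s)\le L\,e^{(C_u+LC_w)(t-s)}$.
\end{theorem}

\noindent The proof is in \S~\ref{sub:lip}. Note that~\eqref{eq:Cu} implies~\textbf{(S)} with $L=1$. If~\eqref{eq:Ct} also holds, Definition~\ref{def:sol} shows that solutions are $2C_t$--Lipschitz in time, and the conclusion of~\cite{CGT} is recovered.

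We now allow general moduli. A \emph{modulus} is a non decreasing map $m\colon\left]0,T\right]\to\left]0,+\infty\right[$ such that $m(\tau)/\tau$ is non increasing. Moduli are continuous. Positive concave non decreasing functions, constants included, are moduli.

\begin{definition}
Fix moduli $\lambda_i,\sigma_i,\kappa_i$, with $\sigma_i$ strictly increasing and $\sigma_i(0+)=0$. The class $\cC$ consists of all pairs, on any complete metric spaces, such that for $s<t$
\begin{align}
d\left(P_i^y(t,s)u,P_i^y(t,s)\bar u\right)&\le\left(1+\lambda_i(t-s)\right)d(u,\bar u)\,,\label{eq:H1}\\
d\left(P_i^y(t,s)u,u\right)&\le\sigma_i(t-s)\,,\label{eq:H2}\\
d\left(P_i^y(t,s)u,P_i^{\bar y}(t,s)u\right)&\le\kappa_i(t-s)\,d(y,\bar y)\,.\label{eq:H3}
\end{align}
\end{definition}

For $0<r\le r_o=\min_i\sigma_i(T)$, let $h_i(r)=\sigma_j^{-1}(r)$. This is the time over which the parameter of the $i$-th process may move by $r$. Define the non increasing functions
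\begin{equation}
\label{eq:A}
a_i(r)=\frac{\lambda_i\left(h_i(r)\right)}{h_i(r)}\,,\qquad
b_i(r)=\frac{\kappa_i\left(h_i(r)\right)}{h_i(r)}\,,\qquad
A=a_1+a_2+\sqrt{b_1b_2}\,.
\end{equation}
By the definition of a modulus, there are $c_o,c_1>0$ such that
\begin{equation}
\label{eq:c}
\sigma_i(\tau)\ge c_o\tau\,,\qquad h_i(r)\le r/c_o\,,\qquad a_i(r)\ge c_1\,,\qquad b_i(r)\ge c_1\,.
\end{equation}
We also set $\Lambda=1+\max_i\lambda_i(T)$ and $\Phi(r)=\int_r^{r_o}\frac{\mathrm{d}\rho}{\rho A(\rho)}$, and we consider two conditions.
\begin{description}
\item[(O)] $\displaystyle\int_0^{r_o}\frac{\mathrm{d}r}{r\,A(r)}=+\infty$.
\item[(Y)] For each $i$, either $\kappa_i(\tau)=O(\tau)$, or else $\int_0^T\lambda_i(\tau)\,\tau^{-1}\dd\tau<+\infty$ and $\kappa_i(\tau)\,\sigma_j(\tau)^\theta=O(\tau)$ for some $\theta\in\left]0,1\right[$.
\end{description}
Below, $\mathbf c$ is the Banach space of convergent real sequences with the sup norm.

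\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item If \textbf{\upshape(O)} and \textbf{\upshape(Y)} hold, the coupling of every pair in $\cC$ is well posed, and the Euler polygonals converge uniformly to the solution as their mesh vanishes. Moreover, there are $C,\vartheta>0$, depending only on the moduli and on $T$, with the following property. Let each of $x,\bar x$ be a solution or a polygonal of mesh at most $\eps$, on the same interval. If $r$ is small and $d\left(x(t_o),\bar x(t_o)\right)+\sigma_1(\eps)+\sigma_2(\eps)\le r$, then
\begin{equation}
\label{eq:stab}
\sup_t d\left(x(t),\bar x(t)\right)\le\left[\Phi^{-1}\left(\Phi(r)-C\right)\right]^{\vartheta}.
\end{equation}
\item If \textbf{\upshape(O)} fails, $\cC$ contains a pair with $X_1=X_2=\R$ that has two solutions with the same initial datum. It also contains a pair with $X_1=X_2=\mathbf c$ that has no solution, on any time interval, for some initial datum.
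\item Every pair in $\cC$ has a well posed coupling with $\sup_{s\le t}\Lip P(t,s)<+\infty$ if and only if $\lambda_1,\lambda_2,\kappa_1,\kappa_2$ are all $O(\tau)$.
\end{enumerate}
\end{theorem}

\noindent Item~1 is proved in \S~\ref{sub:main}, items~2 and~3 in \S~\ref{sub:loss}. Under~\textbf{(O)}, the right hand side of~\eqref{eq:stab} vanishes as $r\to0$.

\begin{corollary}
\label{cor:iff}
Assume that for each $i$ either $\kappa_i(\tau)=O(\tau)$, or both $\lambda_i(\tau)/\sqrt\tau$ and $\kappa_i(\tau)\sqrt{\sigma_j(\tau)}/\tau$ have a limit in $[0,+\infty]$ as $\tau\to0$. Then the coupling of every pair in $\cC$ is well posed if and only if \textbf{\upshape(O)} holds.
\end{corollary}

\begin{proof}
If one of these limits is infinite, \eqref{eq:c} gives $A(r)\ge c\,r^{-1/4}$ near $0$ for some $c>0$, and \textbf{(O)} fails. Hence \textbf{(O)} implies \textbf{(Y)} with $\theta=1/2$, and Theorem~\ref{thm:main} applies.
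\end{proof}

Computing $A$ gives, for instance, the following thresholds. The moduli are specified near $0$, with $p,p_i,q_i\ge0$ and $0<s_i\le1$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|l}
$\lambda_i$&$\sigma_i$&$\kappa_i$&all couplings are well posed\\\hline
$C\tau$&arbitrary&$C_w\tau$&always\\
$\lambda(\tau)$&$C_t\tau$&$C_w\tau$&iff $\int_0\mathrm{d}\tau/\lambda(\tau)=+\infty$\\
$\tau\log^{p_i}\frac1\tau$&$\tau^{s_i}$&$\tau\log^{q_i}\frac1\tau$&iff $p_1\le1$, $p_2\le1$, $q_1+q_2\le2$\\
$\tau\left(\log\log\frac1\tau\right)^p$&$1/\log\frac1\tau$&$C_w\tau$&iff $p\le1$
\end{tabular}
\end{center}
A constant $\lambda$ is on the wrong side of the threshold, also in the autonomous case.

\begin{corollary}
\label{cor:semi}
Let $L>1$ and $C_t,C_w>0$. There are pairs of semigroups that satisfy~\eqref{eq:Ct}, \eqref{eq:Cw} and $\Lip P_i^y(t,s)\le L$, and whose coupling is not well posed. Uniqueness can fail with $X_1=X_2=\R^2$, and existence with $X_1=X_2=\R\times\mathbf c$.
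\end{corollary}

\noindent The proof is in \S~\ref{sub:semi}.

\section{General Cauchy Problems}
\label{sec:cauchy}

We describe two families of processes that in general violate~\eqref{eq:Cu} or~\eqref{eq:Ct}.

\subsection{Semilinear Equations}

Let $S_t$ be a strongly continuous semigroup on a Banach space $X_1$, with $\|S_t\|\le Le^{\omega t}$ and $\omega\ge0$. Let $f(t,u,y)$ be continuous, and $\ell$--Lipschitz in $(u,y)\in X_1\times X_2$. For a continuous or piecewise constant $y(\cdot)$, consider
\[
u(t)=S_{t-s}u(s)+\int_s^tS_{t-\tau}f\left(\tau,u(\tau),y(\tau)\right)\dd\tau\,.
\]
This equation has a unique continuous solution for each datum, and Gronwall's Lemma gives
\[
\|u(t)-\bar u(t)\|\le Le^{(\omega+L\ell)(t-s)}\Big(\|u(s)-\bar u(s)\|+\ell\int_s^td(y,\bar y)\dd\tau\Big).
\]
Hence \textbf{(S)} and~\eqref{eq:Cw} hold with $\D^1_t=X_1$. By Theorem~\ref{thm:lip}, this equation can be coupled with any process satisfying the same two conditions, for all data in $X_1$. For a transport equation in $\mathbf{L^1}$ with such a source, no bound on the total variation is needed.

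\subsection{Equations with an Oscillating Clock}

Let $f\colon\R^n\times X_2\to\R^n$ be bounded and Lipschitz, and let $|\Gamma(t)-\Gamma(s)|\le m(t-s)$, where $m$ is a modulus equal to $\tau\log(1/\tau)$ near $0$. Let $P_1^y(t,s)$ be the flow of $f(\cdot,y)$ at time $\Gamma(t)-\Gamma(s)$. By Gronwall's Lemma, \eqref{eq:H1}--\eqref{eq:H3} hold with multiples of $m$. If $P_2$ satisfies~\eqref{eq:Cu}--\eqref{eq:Cw}, then \textbf{(Y)} holds and $A(r)=O\left(\log(1/r)\right)$. So the coupling is well posed, and by~\eqref{eq:stab} its solutions are H\"older continuous functions of the data.

\section{Specific Coupled Problems}
\label{sec:spec}

In this section the moduli are arbitrary.

\subsection{Two Scalar Equations}
\label{sub:scalar}

We construct equations whose right hand sides average out when the parameter is frozen, but not along the coupled evolution.

Fix smooth $1$--periodic functions $\varphi,\psi$ with zero mean such that $\varphi(\xi)=\xi$ and $\psi(\xi)=1$ for $|\xi|\le1/4$. Fix a smooth $\chi$, bounded together with $\chi'$, such that $\chi(z)=z$ for $|z|\le1$. Two small constants $\nu>0$ and $\hat r\le\min\{1/8,\nu^2,r_o\}$ are chosen in Proposition~\ref{prop:pair}.

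A \emph{phase} is a compact interval $J\subset\left]0,T\right]$, together with a \emph{scale} $r\le\hat r$ and numbers $\alpha_i,\beta_i\ge0$, such that for $i=1,2$
\begin{equation}
\label{eq:phase}
|J|\ge2h_i(r)\,,\quad\alpha_i\beta_i=0\,,\quad\alpha_i\le\min\{\nu a_i(r),r^{-1/2}\}\,,\quad\beta_i\le\min\{\nu b_i(r),\nu/r\}\,.
\end{equation}
For each $i$, split $J$ into \emph{$i$-cells} of equal length, this length lying between $2h_i(r)$ and $4h_i(r)$. On each $i$-cell let $g_j$ be the tent function that vanishes at the end points and equals $r/2$ at the midpoint. For $t\in J$ set
\[
f_i(t,z,\xi)=\alpha_i\,r^2\,\chi\!\left(\frac z{r^2}\right)\psi\!\left(\frac{2\xi}r\right)+\beta_i\,\frac r2\,\varphi\!\left(\frac{2\xi}r\right).
\]
Take a sequence of non overlapping phases accumulating only at $t=0$, and set $f_i=g_i=0$ elsewhere. Let $Z_i^y(t,s)$ be the solution operator of $\dot z=f_i\left(t,z,y-g_j(t)\right)$, and define on $\D_t^i=\R$
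\begin{equation}
\label{eq:P}
P_i^y(t,s)u=g_i(t)+Z_i^y(t,s)\left(u-g_i(s)\right).
\end{equation}

\begin{proposition}
\label{prop:pair}
There are $\nu,\hat r>0$, depending only on the moduli and on $T$, such that for any such sequence of phases:
\begin{enumerate}
\item $Z_i^y$ is well defined, also for $s=0$, and $Z_i^y(t,s)$ is the identity if neither $s$ nor $t$ is interior to an $i$-cell. The pair~\eqref{eq:P} is in $\cC$.
\item Assume that $t_o>0$, or that $\sup|f_i(t,\cdot,\cdot)|\to0$ as $t\to0$ for $i=1,2$. Then a continuous curve $x=g+z$ is a solution on $[t_o,t_*]$ if and only if, in integral form,
\begin{equation}
\label{eq:ode}
\dot z_1=f_1(t,z_1,z_2)\,,\qquad\dot z_2=f_2(t,z_2,z_1)\,.
\end{equation}
\end{enumerate}
\end{proposition}

\noindent The proof is in \S~\ref{sub:pair}. Write $|z|=|z_1|+|z_2|$. In a phase of scale $r$, as long as $|z|\le r^2$, system~\eqref{eq:ode} coincides with
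\begin{equation}
\label{eq:lin}
\dot z_1=\alpha_1z_1+\beta_1z_2\,,\qquad\dot z_2=\alpha_2z_2+\beta_2z_1\,.
\end{equation}

\subsection{Loss of Uniqueness, of Existence and of Lipschitz Dependence}
\label{sub:loss}

A \emph{block} of scale $r$ consists of two consecutive phases of scale $r$ and equal length $\tau$. In the first one, $\alpha_i=0$ and $\beta_i=\bar\beta_i:=\min\{\nu b_i(r),r^{-1/2}\}$. In the second one, $\beta_i=0$ and $\alpha_i=\bar\alpha_i:=\min\{\nu a_i(r),r^{-1/2}\}$. Set $\beta=(\bar\beta_1\bar\beta_2)^{1/2}$ and $\mu(r)=\bar\alpha_1+\bar\alpha_2+\beta$. For small $r$ we have $\bar\beta_i\ge\nu c_1$. Distinguishing whether or not some minimum equals $r^{-1/2}$, we find $c_2>0$ with
\begin{equation}
\label{eq:mu}
\min\{\nu A(r),c_2r^{-1/4}\}\le\mu(r)\le3r^{-1/2}.
\end{equation}
Along~\eqref{eq:lin}, non negative data have non decreasing components. Across a block, their norm is multiplied by at least
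\begin{equation}
\label{eq:amp}
\tfrac12\min\{1,\nu c_1\tau\}\;e^{\mu(r)\tau/2}.
\end{equation}
Indeed, the solution matrix of the first phase has entries $\cosh\beta\tau$ and $(\bar\beta_i/\beta)\sinh\beta\tau$. They are all at least $\frac12\min\{1,\nu c_1\tau\}e^{\beta\tau/2}$, because $\cosh\xi\ge\xi^{-1}\sinh\xi\ge\frac12e^{\xi/2}$ for $\xi>0$. The second phase then multiplies one component by at least $e^{(\bar\alpha_1+\bar\alpha_2)\tau/2}$.

\begin{proof}[Proof of item 2 in Theorem~\ref{thm:main}]
\textbf{1. The blocks.} Let $r_n=\exp(-2^n)$ and $\tau_n=6\log(1/r_n)/\mu(r_n)$. Since $A$ is non increasing,
\[
\frac{\log(1/r_n)}{2A(r_n)}\le\int_{r_n}^{r_{n-1}}\frac{\mathrm{d}r}{rA(r)}\,.
\]
As \textbf{(O)} fails, \eqref{eq:mu} yields $\sum\tau_n<+\infty$. It also yields $\tau_n\ge r_n^{1/2}$. Set $T_n=2\sum_{m\ge n}\tau_m$ and fix a large $n_o$. For $n\ge n_o$, we have $T_n\le T$ and $\tau_n\ge2h_i(r_n)$ by~\eqref{eq:c}, so we can place a block of scale $r_n$ on $[T_{n+1},T_n]$. Its factor~\eqref{eq:amp} is at least $r_n\cdot r_n^{-3}=r_n^{-2}$. Moreover $f_i=O(r_n^{1/2})$ on this block, so item~2 of Proposition~\ref{prop:pair} applies also with $t_o=0$.

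\textbf{2. Non uniqueness.} For $N>n_o$, let $z^N$ solve~\eqref{eq:lin} on $[T_N,T_{n_o}]$ with a positive datum at $T_N$, normalized so that $|z^N(T_{n_o})|=r_{n_o}^2$. Since $r_{n+1}=r_n^2$, induction on $n$ gives $|z^N|\le r_n^2$ on $[T_{n+1},T_n]$ for $n_o\le n<N$.

Along a subsequence $z^N(T_{n_o})$ converges. Solving~\eqref{eq:lin} backwards, we see that $z^N$ converges locally uniformly on $\left]0,T_{n_o}\right]$ to a solution $\bar z$ of~\eqref{eq:lin}. It never vanishes, by linearity, and $|\bar z|\le r_n^2$ on $[T_{n+1},T_n]$. Extend it by $\bar z(0)=0$, and as a constant after $T_{n_o}$. Then both $\bar z$ and $0$ solve~\eqref{eq:ode} on $[0,T]$. Hence $g$ and $g+\bar z$ are different solutions with datum $0$.

\textbf{3. Non existence.} For $m\ge n_o$, define $P_{i,m}^y$ as in~\eqref{eq:P}, with the same $g_1,g_2$ but with all $\alpha_i,\beta_i$ set to $0$ in the phases before $T_m$. By Proposition~\ref{prop:pair}, this pair is in $\cC$. For fixed $s\le t$ and all large $m$ we have $P_{i,m}^y(t,s)=P_i^y(t,s)$ for every $y$. For $s=0$, this follows from $Z_i^y(T_m,0)$ being the identity. Therefore
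\[
(u_m)_{m\ge n_o}\mapsto\left(P_{i,m}^{y_m}(t,s)u_m\right)_{m\ge n_o}
\]
maps $\mathbf c$ to $\mathbf c$ for each $(y_m)\in\mathbf c$. The estimates~\eqref{eq:H1}--\eqref{eq:H3} hold coordinatewise, so this is a pair in $\cC$.

At time $0$, take the datum in $\mathbf c\times\mathbf c$ whose $m$-th coordinate is $\bar z(T_m)$ for even $m$ and $0$ for odd $m$. Suppose that it has a solution on some $[0,t_*]$. Its $m$-th coordinate is a solution for the $m$-th scalar pair, for which~\eqref{eq:ode} is a Lipschitz system. So this coordinate equals $g(t)+\bar z(\max\{t,T_m\})$ for even $m$ and $g(t)$ for odd $m$. As $\bar z(t_*)\ne0$, the sequence does not converge at $t=t_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of item 3 in Theorem~\ref{thm:main}]
If the four moduli are $O(\tau)$, then \eqref{eq:Cu} and~\eqref{eq:Cw} hold, and Theorem~\ref{thm:lip} applies. Otherwise $A$ is unbounded by~\eqref{eq:c}, so $\mu(r)\to+\infty$ as $r\to0$. For large $n$, use blocks with $\tau_n=2^{-n}$ and with scales $r_n$ so small that $\mu(r_n)\ge4^n$ and $2h_i(r_n)\le\tau_n$. On the $n$-th block, compare the solution $g$ with a solution $g+z$, where $z$ is positive and so small that $|z|\le r_n^2$ throughout. Their distance grows by at least the factor~\eqref{eq:amp}, which diverges as $n\to+\infty$.
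\end{proof}

\subsection{Semigroups}
\label{sub:semi}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
Take $\lambda_i\equiv L-1$, $\kappa_i(\tau)=C_w\tau$ and $\sigma_i(\tau)=\eps\tau$, where $(L+1)\eps=(L-1)C_t/2$. Then $a_i(r)=(L-1)\eps/r$, so \textbf{(O)} fails. Take either pair from item~2 of Theorem~\ref{thm:main}, and extend it to all real times by letting it act as the identity outside $[0,T]$. On $\R\times X_i$, with the norm $\frac12C_t|s|+\|u\|$, define the semigroups
\[
S_i^{(s',y)}(\tau)(s,u)=\left(s+\tau,\;P_i^y(s+\tau,s)u\right).
\]
They satisfy~\eqref{eq:Ct} and~\eqref{eq:Cw}. For $s\le\bar s$, comparison with $P_i^y(\bar s+\tau,s)u$ gives
\[
\left\|P_i^y(s+\tau,s)u-P_i^y(\bar s+\tau,\bar s)u\right\|\le(1+L)\,\eps\,(\bar s-s)\,.
\]
By the choice of $\eps$, the semigroups are $L$--Lipschitz. Along a solution whose two clocks start from $0$, both clocks equal $t$. Such solutions thus correspond exactly to those of the original pair.
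\end{proof}

\subsection{Irregular Moduli}

Condition \textbf{(Y)} cannot simply be erased from Theorem~\ref{thm:main}. Let $r_1<1$ and $r_{n+1}=r_n^2\exp(-6r_n^{-1/2})$, and take
\[
\lambda_1=\lambda_2=\kappa_2=\sigma_1=\tau\,,\qquad\sigma_2=\sqrt\tau\,,\qquad\kappa_1=\sup_n\min\{\tau/r_n,\,r_n\}\,.
\]
Then $a_1=a_2=b_2=1$ and $b_1(r)=\sup_n\min\{1/r_n,\,r_n/r^2\}$. On $[\sqrt{r_{n+1}},r_n]$ we have $A\le3r_n^{-1/2}$, so each of these intervals contributes at least $1$ to the integral in~\textbf{(O)}. Hence \textbf{(O)} holds.

For large $n$, use phases of length $2r_n$ and scale $r_n$, with $\beta_1=\nu/r_n$ and the other coefficients zero. By~\eqref{eq:ode} on positive times, a solution with datum $0$ at time $0$ can only be $x=g$. If $[s,t]$ is the first eighth of a $1$-cell, direct integration gives $d\left(g(t),F(t,s)g(s)\right)=\nu(t-s)/16$. So $g$ is not uniformly tangent to $F$, and there is no solution in the sense of Definition~\ref{def:sol}.

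\section{Technical Details}
\label{sec:tech}

\subsection{Proof of Theorem~\ref{thm:lip}}
\label{sub:lip}

For a step function $y$ with values in $X_j$, define $P_i^{y(\cdot)}(t,s)$ by composing the processes $P_i^{y_k}$ over the intervals where $y\equiv y_k$. Given two step functions, pass from one to the other by changing one interval of a common partition at a time. Then~\eqref{eq:Cw} and \textbf{(S)} give
\begin{equation}
\label{eq:step}
\begin{aligned}
d\left(P_i^{y(\cdot)}(t,s)u,P_i^{\bar y(\cdot)}(t,s)\bar u\right)\le{}&Le^{C_u(t-s)}d(u,\bar u)\\
&+LC_w\int_s^te^{C_u(t-\tau)}d\left(y(\tau),\bar y(\tau)\right)\dd\tau\,.
\end{aligned}
\end{equation}
Since the domains are complete, $P_i^{y(\cdot)}$ extends to uniform limits of step functions, in particular to continuous $y$. The extension is a global process with continuous orbits, and it satisfies~\eqref{eq:step}.

Fix $x_o\in\D_{t_o}$ and define on $\mathbf{C^0}([t_o,t_*];X)$ the map
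\[
(\mathcal Tx)_i(t)=P_i^{x_j(\cdot)}(t,t_o)\,x_{o,i}\,.
\]
By~\eqref{eq:step}, $\mathcal T$ is a contraction for the distance $\sup_te^{-kt}d\left(x(t),\bar x(t)\right)$ when $k>C_u+LC_w$. Its fixed point satisfies $x_i(t)=P_i^{x_j(\cdot)}(t,s)x_i(s)$, whence
\[
d\left(x(t),F(t,s)x(s)\right)\le LC_we^{C_uT}\int_s^td\left(x(\tau),x(s)\right)\dd\tau\,.
\]
By uniform continuity, $x$ is a solution.

Conversely, let $x$ be a solution with datum $x_o$. Take a partition $(t_k)$ of $[t_o,t]$ and let $y=x_j(t_k)$ on $\left[t_k,t_{k+1}\right[$. Telescoping along the points $P_i^{y(\cdot)}(t,t_k)x_i(t_k)$, we get
\[
d\left(x_i(t),P_i^{y(\cdot)}(t,t_o)x_{o,i}\right)\le Le^{C_uT}\sum_kd\left(x(t_{k+1}),F(t_{k+1},t_k)x(t_k)\right).
\]
The right hand side vanishes with the mesh, so $x=\mathcal Tx$. Thus the coupling is well posed. Summing~\eqref{eq:step} over $i$ and applying Gronwall's Lemma gives the bound on $\Lip P(t,s)$.

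Finally, a polygonal $\bar x$ of mesh $\eps$ satisfies $\bar x_i(t)=P_i^{y(\cdot)}(t,t_o)x_{o,i}$, where $y=\bar x_j(t_k)$ on $\left[t_k,t_{k+1}\right[$. Let $e(t)=\sup_{[t_o,t]}d(x,\bar x)$ and let $\omega$ be the modulus of continuity of $x$. By~\eqref{eq:step},
\[
e(t)\le LC_we^{C_uT}\int_{t_o}^t\left(e(\tau)+\omega(\eps)\right)\dd\tau\,,
\]
so $e\to0$ uniformly as $\eps\to0$.\qed

\subsection{Proof of Item 1 in Theorem~\ref{thm:main}}
\label{sub:main}

All constants in this paragraph depend only on the moduli and on $T$. By \textbf{(Y)}, there are $\theta\in\left]0,1\right[$ and $B>0$ such that for $i=1,2$
\begin{equation}
\label{eq:B}
\kappa_i(\tau)\le B\,\tau\,\sigma_j(\tau)^{-\theta},\qquad\text{and hence}\qquad b_i(r)\le B\,r^{-\theta}.
\end{equation}
Call the index $i$ \emph{linear} if $\kappa_i(\tau)=O(\tau)$. In this case we also assume that $\kappa_i(\tau)\le B\tau$, and we set $\Pi_i\equiv\Lambda$. Otherwise we set $\Pi_i(h)=\exp\big(2\int_0^h\lambda_i(\tau)\tau^{-1}\dd\tau\big)$. As $2\int_{h/2}^h\lambda_i(\tau)\tau^{-1}\dd\tau\ge\lambda_i(h)$, in the latter case
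\begin{equation}
\label{eq:Pi}
\left(1+\lambda_i(h)\right)\Pi_i(h/2)\le\Pi_i(h)\,.
\end{equation}

For a map $x$ with $x(t)\in\D_t$, define the defect
\[
E_i(s,t)=d\left(x_i(t),P_i^{x_j(s)}(t,s)x_i(s)\right).
\]
If $s=s_0<\dots<s_m=t$, telescoping along the points $P_i^{x_j(s)}(t,s_l)x_i(s_l)$ and using~\eqref{eq:H1} and~\eqref{eq:H3} gives
\begin{equation}
\label{eq:tele}
E_i(s,t)\le\left(1+\lambda_i(t-s)\right)\sum_{l=1}^m\Big[E_i(s_{l-1},s_l)+\kappa_i(s_l-s_{l-1})\,d\left(x_j(s_{l-1}),x_j(s)\right)\Big].
\end{equation}
The Lipschitz constant appears only once here, because the parameter is frozen on all of $[s,t]$.

\begin{lemma}
\label{lem:discrete}
There are $K,\delta,\eta_o>0$ with the following property. Let $\pi\subset[0,T]$ be finite, $x(t)\in\D_t$ for $t\in\pi$, and $0\le\eta\le\eta_o$. Assume that $E_i(s,t)\le\eta\,(t-s)$ for $i=1,2$ and all consecutive $s<t$ in $\pi$. Then, for all $s<t$ in $\pi$ with $h=t-s\le\delta$,
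\begin{equation}
\label{eq:disc}
E_i(s,t)\le h\left(\Pi_i(h)\,\eta+K\sigma_j(h)^{1-\theta}\right),\qquad d\left(x_i(t),x_i(s)\right)\le2\sigma_i(h)\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose $M\ge2$ with $\Lambda M^{\theta-1}\le1/2$ and set $K=16\Lambda BM^\theta$. Choose $\delta\le T$ and $\eta_o$ so that, for $i=1,2$,
\[
\sigma_i(\delta)\le1\,,\qquad K\sigma_i(\delta)^{1-\theta}\le c_o/2\,,\qquad\Pi_i(T)\,\eta_o\le c_o/2\,.
\]
Then the first bound in~\eqref{eq:disc} implies the second one, by~\eqref{eq:H2} and~\eqref{eq:c}.

We prove~\eqref{eq:disc} for both indices together, by induction on the number of points of $\pi\cap[s,t]$. It is clear for consecutive points, since $\Pi_i\ge1$. Otherwise, the inductive hypothesis gives $d\left(x_j(s'),x_j(s)\right)\le2\sigma_j(h)$ for all $s'\in\pi\cap\left[s,t\right[$.

If $i$ is linear, apply~\eqref{eq:tele} with all the points of $\pi\cap[s,t]$. This gives $E_i(s,t)\le\Lambda h\left(\eta+2B\sigma_j(h)\right)$, which suffices.

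If $i$ is not linear, define $h'$ by $\sigma_j(h')=\sigma_j(h)/M$. Then $h'\le h/M\le h/2$. Put $s_0=s$. While $s_{l-1}<t$, let $s_l$ be the last point of $\pi\cap\left]s_{l-1},\min\{s_{l-1}+h',t\}\right]$, or the successor of $s_{l-1}$ in $\pi$ if this set is empty. Then $s_{l+1}-s_{l-1}>h'$, so the number $m$ of pieces is at most $2h/h'+1\le3h/h'$. Each piece joins consecutive points or has length at most $h'$. By induction,
\[
\sum_lE_i(s_{l-1},s_l)\le h\left(\Pi_i(h')\,\eta+KM^{\theta-1}\sigma_j(h)^{1-\theta}\right).
\]
Since $\kappa_i(\tau)\le\kappa_i(h')(1+\tau/h')$ for all $\tau$, by~\eqref{eq:B} we also have
\[
\sum_l\kappa_i(s_l-s_{l-1})\le4h\,\frac{\kappa_i(h')}{h'}\le4h\,BM^\theta\sigma_j(h)^{-\theta}.
\]
Inserting these bounds in~\eqref{eq:tele} and using~\eqref{eq:Pi},
\[
E_i(s,t)\le h\left(\Pi_i(h)\,\eta+\Lambda\left(KM^{\theta-1}+8BM^\theta\right)\sigma_j(h)^{1-\theta}\right).
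\]
By the choice of $M$ and $K$, this gives~\eqref{eq:disc}.
\end{proof}

Set $K'=\Lambda(K+6B)$. A continuous curve with $x(t)\in\D_t$ is called \emph{$\eps$-admissible} if, for $i=1,2$,
\begin{equation}
\label{eq:adm}
E_i(s,t)\le K'\,h\,\sigma_j(h)^{1-\theta}\qquad\text{whenever }0<t-s\le h\text{ and }\eps\le h\le\delta\,.
\end{equation}

\begin{lemma}
\label{lem:adm}
Solutions are $0$-admissible. Polygonals of mesh at most $\eps$ are $\eps$-admissible.
\end{lemma}

\begin{proof}
For a solution, apply Lemma~\ref{lem:discrete} to finer and finer partitions of $[s,t]$, for which $\eta\to0$.

For a polygonal, Lemma~\ref{lem:discrete} applies to the nodes with $\eta=0$. If $s,t$ lie in one step $[t_k,t_{k+1}]$, then $x_i(t)=P_i^{x_j(t_k)}(t,s)x_i(s)$. Hence $d\left(x_i(t),x_i(s)\right)\le\sigma_i(h)$ and
\[
E_i(s,t)\le\kappa_i(h)\,\sigma_j(h)\le Bh\,\sigma_j(h)^{1-\theta}.
\]
Otherwise, let $s'\le t'$ be the first and last nodes in $[s,t]$, and apply~\eqref{eq:tele} to $s,s',t',t$, omitting repeated points. The distances of $x_j(s')$ and $x_j(t')$ from $x_j(s)$ are at most $\sigma_j(h)$ and $3\sigma_j(h)$. Thus $E_i(s,t)\le\Lambda(2B+K+4B)\,h\,\sigma_j(h)^{1-\theta}$.
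\end{proof}

We now compare two admissible curves, using a different time step for each component. Set
\[
\gamma=\frac{1-\theta}2\,,\qquad\Delta(r)=\frac\gamma8\;\frac{\log(1/r)}{A(r)}\,.
\]

\begin{lemma}
\label{lem:stab}
There is $r_*\in\left]0,1\right[$ with the following property. Let $x,\bar x$ be $\eps$-admissible, $0<r\le r_*$ and $\sigma_1(\eps)+\sigma_2(\eps)\le r$. If $d\left(x(s),\bar x(s)\right)\le r$, then $d\left(x(t),\bar x(t)\right)\le r^\gamma$ for $0\le t-s\le\Delta(r)$.
\end{lemma}

\begin{proof}
We evaluate $h_i,a_i,b_i,A$ at $r$, and set $b=\sqrt{b_1b_2}$, $\zeta=2K'r^{1-\theta}$ and $e_i=d(x_i,\bar x_i)$. For small $r_*$ we have $\eps\le h_i\le\delta$. By~\eqref{eq:adm}, \eqref{eq:H1} and~\eqref{eq:H3},
\begin{equation}
\label{eq:one}
e_i(t')\le e_i(s')+h_i\left(a_ie_i(s')+b_ie_j(s')+\zeta\right)\qquad\text{for }0\le t'-s'\le h_i\,.
\end{equation}
Let $G_i=\sup_{t\ge s}e^{-4A(t-s)}e_i(t)$, which is finite, and $p_i=h_i+1/(4A)$. Given $t$, let $k=\lfloor(t-s)/h_i\rfloor$ and iterate~\eqref{eq:one} along $s,s+h_i,\dots,s+kh_i,t$. Since $\sum_{l=0}^kh_ie^{4Alh_i}\le p_ie^{4A(t-s)}$, we obtain
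\begin{equation}
\label{eq:G}
G_i\le r+p_i\left(a_iG_i+b_iG_j+\zeta\right).
\end{equation}

Condition \textbf{(O)} forces $\lambda_i(0+)=0$, for otherwise $a_i(r)\ge c_o\lambda_i(0+)/r$. Hence, by~\eqref{eq:c} and~\eqref{eq:B}, for small $r_*$
\[
p_ia_i\le\lambda_i(h_i)+\frac14\le\frac12\,,\qquad p_ib\le\frac B{c_o}\,r^{1-\theta}+\frac14\le\frac13\,.
\]
So~\eqref{eq:G} gives $G_i\le2r+2p_i\zeta+2p_ib_iG_j$. Substituting the same inequality for $G_j$,
\[
G_i\le2r+2p_i\zeta+4p_ib_ir+4p_1p_2b_i\zeta+4p_1p_2b^2\,G_i\,.
\]
Here $4p_1p_2b^2\le4/9$ and $p_1p_2b_i\le1/(9b_j)\le1/(9c_1)$. Moreover $p_i$ is bounded and $b_ir\le Br^{1-\theta}$. Therefore $G_1+G_2\le Cr^{2\gamma}$ for a constant $C$.

For $t-s\le\Delta(r)$ we have $e^{4A(t-s)}\le r^{-\gamma/2}$. Thus $e_1(t)+e_2(t)\le Cr^{3\gamma/2}$, which is at most $r^\gamma$ for small $r_*$.
\end{proof}

\paragraph{The stability estimate.} Since $A$ is non increasing,
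\[
\Phi(r^{1/\gamma})-\Phi(r)\le\frac{\log(1/r)}{\gamma A(r)}=\frac8{\gamma^2}\,\Delta(r)\,.
\]
Let $x,\bar x,r$ be as in the statement, and set $r_n=r^{\gamma^n}$ and $\bar r=\Phi^{-1}\left(\Phi(r)-8T/\gamma^2\right)$. By \textbf{(O)}, $\bar r$ is defined for small $r$ and tends to $0$ with $r$, so we may assume $\bar r^{\,\gamma}\le r_*$. Let $m$ be the first index with $r_m\ge\bar r$. Then $r_m\le\bar r^{\,\gamma}$ and
\[
\sum_{n=0}^m\Delta(r_n)\ge\frac{\gamma^2}8\left(\Phi(r^{1/\gamma})-\Phi(r_m)\right)\ge T\,.
\]
By Lemma~\ref{lem:adm}, we can apply Lemma~\ref{lem:stab} successively with $r_0,\dots,r_m$. We get $d(x,\bar x)\le r_m^\gamma\le\bar r^{\,\gamma^2}$ on the whole interval. This is~\eqref{eq:stab}, with $C=8T/\gamma^2$ and $\vartheta=\gamma^2$.

\paragraph{Uniqueness and existence.} For two solutions with the same datum, \eqref{eq:stab} holds for all small $r$, so they coincide. By~\eqref{eq:stab} again, the polygonals with a given datum are uniformly Cauchy as their mesh vanishes. Their limit is continuous and takes values in the closed sets $\D_t$. As $F(t,s)$ is continuous, \eqref{eq:adm} passes to the limit with $h=t-s\le\delta$. Hence the limit is a solution.\qed

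\subsection{Proof of Proposition~\ref{prop:pair}}
\label{sub:pair}

There is $C_o$, depending only on $\varphi,\psi,\chi$, such that in each phase
\[
|f_i|\le C_o(\alpha_ir^2+\beta_ir)\,,\qquad|\partial_zf_i|\le C_o\alpha_i\,,\qquad|\partial_\xi f_i|\le C_o(\alpha_ir+\beta_i)\,.
\]
By~\eqref{eq:phase} and~\eqref{eq:c}, choosing first $\nu$ and then $\hat r$ small, we have
\begin{equation}
\label{eq:f}
|f_i|\le c_o/2\,,\qquad|\partial_zf_i|\le C_o\nu\,a_i(r)\,,\qquad|\partial_\xi f_i|\le2C_o\nu\,b_i(r)\,.
\end{equation}
In particular, $Z_i^y(t,s)$ is well defined for $s>0$.

\paragraph{1. Complete cells.} On each half of an $i$-cell, the function $\xi(t)=2\left(y-g_j(t)\right)/r$ is affine and spans an interval of length $1$. Hence $\varphi\circ\xi$ and $\psi\circ\xi$ have zero integral over the cell, for every $y$. If $\alpha_i=0$, the solution operator over the cell is the translation by $\frac12\beta_ir\int\varphi\circ\xi=0$. If $\beta_i=0$, it is the flow of $z\mapsto r^2\chi(z/r^2)$ at time $\alpha_i\int\psi\circ\xi=0$. In both cases it is the identity.

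Since $f_i$ is bounded, it follows that the Cauchy problem at time $0$ also has a unique solution. It is given by $Z_i^y(t,0)=Z_i^y(t,s')$, for any $s'\in\left]0,t\right]$ that is not interior to an $i$-cell.

\paragraph{2. Estimates \eqref{eq:H1} and \eqref{eq:H3}.} By Step~1, $Z_i^y(t,s)$ is the composition of the solution operators over at most two portions of $i$-cells. Consider such a portion, of length $\tau\le\min\{t-s,4h_i(r)\}$. Treating the cases $\tau\le h_i(r)$ and $\tau>h_i(r)$ separately, we find
\[
\tau\,a_i(r)\le4\lambda_i(t-s)\,,\qquad\tau\,b_i(r)\le4\kappa_i(t-s)\,.
\]
By~\eqref{eq:f} and Gronwall's Lemma,
\[
\left|Z_i^y(t,s)z-Z_i^{\bar y}(t,s)\bar z\right|\le e^{8C_o\nu\lambda_i(t-s)}\Big(|z-\bar z|+16\,C_o\nu\,\kappa_i(t-s)\,|y-\bar y|\Big).
\]
As $\lambda_i\le\Lambda-1$, this gives~\eqref{eq:H1} and~\eqref{eq:H3} if $\nu$ is small in terms of $C_o$ and $\Lambda$.

\paragraph{3. Estimate \eqref{eq:H2}.} If $s<t$ lie in one $j$-cell, then $\sigma_i\left(h_j(r)\right)=r$ gives
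\[
|g_i(t)-g_i(s)|\le\frac r2\min\Big\{1,\frac{t-s}{h_j(r)}\Big\}\le\frac12\,\sigma_i(t-s)\,.
\]
The same final bound holds for all $s<t$, because $g_i\ge0$ vanishes at the end points of the cells and outside them. By~\eqref{eq:f} and~\eqref{eq:c}, also $|Z_i^y(t,s)z-z|\le\frac12\sigma_i(t-s)$. This proves~\eqref{eq:H2} and completes item~1.

\paragraph{4. Solutions.} Under either assumption in item~2, the functions $f_i(t,\cdot,\cdot)$, $t\in[t_o,t_*]$, are uniformly equicontinuous. Let $x=g+z$ be continuous and set $\zeta(\tau)=Z_i^{x_j(s)}(\tau,s)z_i(s)$. Then
\[
x_i(t)-P_i^{x_j(s)}(t,s)x_i(s)=z_i(t)-z_i(s)-\int_s^tf_i\left(\tau,\zeta(\tau),x_j(s)-g_j(\tau)\right)\dd\tau\,.
\]
As $t-s\to0$, the arguments $\zeta(\tau)$ and $x_j(s)-g_j(\tau)$ are uniformly close to $z_i(\tau)$ and $z_j(\tau)$. Hence $x$ is a solution if and only if
\[
z_i(t)-z_i(s)-\int_s^tf_i\left(\tau,z_i(\tau),z_j(\tau)\right)\dd\tau=o(t-s)
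\]
uniformly, for $i=1,2$. The left hand side is additive over adjacent intervals, so this happens exactly when it vanishes identically, which is~\eqref{eq:ode}.\qed

\end{document}
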